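\documentclass[10pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amsfonts}
\usepackage{hyperref}

\newcommand{\T}{T^*}
\newtheorem{fact}{Fact}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{On the Price of Stability of Quasi-Bipartite Multicast Games:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In a multicast game, every agent connects its terminal to a common root in an
undirected graph, and the users of an edge split its cost evenly. Freeman, Haney,
and Panigrahi (2016) proved that the price of stability is constant when the graph
is quasi-bipartite, meaning that no two nonterminals are adjacent. This extended
the theorem of Bil\`o, Flammini, and Moscardelli (2013) for broadcast games, in
which all vertices are terminals. Both proofs reach an equilibrium through an
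intricate schedule of moves. We give a short, self-contained proof of the
quasi-bipartite theorem that needs no schedule. We minimize Rosenthal's potential
subject to one fixed sparsity constraint. The constraint makes the minimizer
cheap, and a single exchange argument shows that the minimizer is an equilibrium
of the unconstrained game.
\end{abstract}

\section{Introduction}

A \emph{multicast game} is played on an undirected graph with edge costs and a root
vertex. Agents sit at vertices called \emph{terminals}, and each agent picks a
path to the root. Every edge is paid for in equal shares by the agents who use it.
The paths form a \emph{Nash equilibrium} if no agent can lower its payment by
changing its own path. With $n$ agents, an equilibrium can cost $\Omega(n)$ times
as much as the cheapest network connecting the terminals. One therefore studies
the \emph{price of stability} (PoS), the ratio between the cost of the best
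equilibrium and the cost of the cheapest network.

Anshelevich \emph{et al.}~\cite{ADKTWR} proved that the PoS is $O(\log n)$. For
\emph{broadcast games}, where all vertices are terminals, the bound was lowered to
$O(\log\log n)$ by Fiat \emph{et al.}~\cite{FKLOS}, to $O(\log\log\log n)$ by Lee
and Ligett~\cite{LL}, and to $O(1)$ by Bil\`o, Flammini, and
Moscardelli~\cite{BFM}. Freeman, Haney, and Panigrahi~\cite{FHP} extended the
constant bound to \emph{quasi-bipartite} graphs, in which every edge has a
terminal endpoint. This paper gives a short proof of their theorem.

\begin{theorem}\label{thm:main}
Every multicast game on a quasi-bipartite graph has price of stability at most an
absolute constant.
\end{theorem}

The proof gives the constant $150{,}000$, which we have not tried to optimize. It
uses no earlier bound on the PoS, so it also reproves the broadcast theorem.
Table~\ref{tab:bounds} places the result among the known bounds.

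\begin{table}[ht]
\centering
\caption{Upper bounds on the PoS of undirected games with a common root.}
\label{tab:bounds}
\begin{tabular}{|l|l|l|}
\hline
Broadcast & $O(1)$ & \cite{BFM}; new proof in this paper\\ \hline
Quasi-bipartite multicast & $O(1)$ & \cite{FHP}; new proof in this paper\\ \hline
Multicast & $O(\log\log n)$ & \cite{Mam}\\ \hline
\end{tabular}
\end{table}

The proofs in \cite{BFM,FHP} start from an optimal tree $\T$ and repeatedly lower
Rosenthal's potential. Whenever an agent brings in a new edge, they
\emph{homogenize} a neighborhood of the edge, so that the agents there pay nearly
equal amounts. They then \emph{absorb} these agents, sending them through the new
edge. This keeps new edges of similar cost far apart, so that they can be charged
to $\T$. Nonterminals cause several further difficulties in~\cite{FHP}. One move
can bring in two edges, a new edge must be kept unshared during homogenization,
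and the metric that defines the neighborhoods changes with the state.

We keep the ideas of homogenization and absorption, and make three changes.
\begin{enumerate}
\item \emph{A fixed constraint replaces the schedule.} Every long directed edge
gets a label in advance, recording its approximate cost and location. We minimize
the potential while allowing one long edge per label. The minimizer is
automatically homogeneous, and its history plays no role.
\item \emph{Neighborhoods are measured in the Euclidean norm} of the gaps between
consecutive terminals on a tour of $\T$. The charging scheme then becomes two
geometric series.
\item \emph{Every absorption moves at least two agents.} This is built into the
definition of a long edge. Sharing alone then makes absorption lower the
potential, even if the new edge starts at a nonterminal that nobody visits. So we
can treat one edge at a time, with the same argument for terminals and
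nonterminals.
\end{enumerate}

\subsection{Related Work}

For general multicast games, Li~\cite{Li} proved a bound of
$O(\log n/\log\log n)$, and Mamageishvili~\cite{Mam} recently obtained
$O(\log\log n)$ by analyzing global minimizers of the potential. The known lower
bounds are constants below $2$~\cite{BCFM}. Kawase and Makino~\cite{KM} showed that
a global minimizer can cost $\Omega(\sqrt{\log\log n})$ times the optimum even in
broadcast games, so some constraint on the minimization is necessary.

Several of our ingredients are borrowed. Homogenization, absorption, and charging
by cost classes along a tour of $\T$ come from the broadcast
papers~\cite{FKLOS,LL,BFM}. In particular, the proof of Lemma~\ref{lem:homog} is a
version of the prefix-averaging argument of~\cite{BFM,FHP}. From~\cite{FHP} we
take the ideas of tying each nonterminal to a nearby terminal and of charging a
short edge that leaves a nonterminal to an edge that enters it.
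Lemma~\ref{lem:reroute} rests on the concavity and subadditivity of the harmonic
numbers, which are used in the same way for group reroutings in~\cite{Mam}.

\section{Preliminaries}

Let $G=(V,E)$ be a quasi-bipartite graph with edge costs $c(e)\ge0$, terminal set
$U$, and root $r\in U$. We identify terminals with their agents. A \emph{state}
$S$ gives each $u\in U$ a path $P_u$ from $u$ to $r$, where $P_r$ is empty. If
$n_e(S)$ is the number of these paths containing $e$, then $u$ pays
$\sum_{e\in P_u}c(e)/n_e(S)$. The cost $c(S)$ is the total cost of the edges in
use. Its minimum is $c(\T)$, where $\T$ is a minimum Steiner tree for $U$.
Rosenthal's potential~\cite{Ros} is
\[
\Phi(S)=\sum_{e\in E}c(e)H_{n_e(S)},\qquad\text{where }
H_k=1+\tfrac12+\dots+\tfrac1k\text{ and }H_0=0 .
\]

We make three harmless assumptions. First, $G$ is simple: keeping only a cheapest
edge among parallel ones preserves the optimum, and an equilibrium of the smaller
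graph is one of the original graph. Second, every nonterminal has a neighbor in
$U\setminus\{r\}$, since otherwise it lies on no agent's path and can be deleted.
Third, all costs are positive. To handle zero costs, add $\varepsilon$ to every
cost and apply the theorem. Some state is obtained for a sequence of values
$\varepsilon\to0$, and its equilibrium conditions and cost bound pass to the
limit.

Each edge $\{x,y\}$ gives two \emph{arcs}, $(x,y)$ and $(y,x)$. The \emph{tail} of
$(x,y)$ is $x$. Agents' paths are directed toward $r$. Quantities defined on
edges, such as $c(e)$ and $n_e(S)$, do not depend on direction.

\paragraph{Intervals.}
List the terminals as $r=u_0,u_1,\dots,u_n$ in depth-first order of $\T$. The
\emph{gap} $d_i$ is the cost of the path in $\T$ from $u_{i-1}$ to $u_i$. A
depth-first tour crosses each edge twice, so
\begin{equation}\label{eq:tour}
\sum_{i=1}^n d_i\le 2c(\T).
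\end{equation}
An \emph{interval} is a set $I=\{u_a,u_{a+1},\dots,u_b\}$, and its \emph{width} is
$\|I\|=\bigl(\sum_{a<i\le b}d_i^2\bigr)^{1/2}$. Let $\T[I]$ be the smallest
subtree of $\T$ containing $I$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:cs}
c(\T[I])\le\sum_{a<i\le b}d_i\le\sqrt{|I|-1}\;\|I\| .
\end{equation}

\paragraph{Blocks.}
A \emph{scale} is a number $\rho=2^j$ with $j\in\mathbb Z$. For each scale, put
\[
w_\rho(i)=\sum_{k=1}^{i}\min\{1,\,d_k^2/\rho^2\}\qquad(0\le i\le n),
\]
and partition the terminals $u_i$ into \emph{$\rho$-blocks} according to the value
of $\lfloor w_\rho(i)\rfloor$.

\begin{fact}\label{fct:blocks}
Every $\rho$-block is an interval of width less than $\rho$. The number of
$\rho$-blocks not containing $r$ is at most $w_\rho(n)$.
\end{fact}
\begin{proof}
Since $w_\rho$ is increasing, a block is an interval $\{u_a,\dots,u_b\}$. The sum
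$w_\rho(b)-w_\rho(a)$ is less than $1$, so each of its terms equals
$d_k^2/\rho^2$, and the width is less than $\rho$. The blocks not containing $r$
have distinct values in $\{1,\dots,\lfloor w_\rho(n)\rfloor\}$.
\end{proof}

\paragraph{Anchors.}
Every vertex $x\ne r$ has an \emph{anchor} $t_x\in U\setminus\{r\}$ and a
\emph{reach} $\lambda_x$. If $x=u_i$ is a terminal, set $t_x=u_i$ and
$\lambda_x=d_i$. If $x$ is a nonterminal, choose a neighbor $u_i\ne r$ minimizing
$c(u_i,x)+d_i$, and set $t_x=u_i$ and $\lambda_x=c(u_i,x)+d_i$. In both cases,
$\lambda_x$ is enough to connect $x$ to two terminals, $u_i$ and $u_{i-1}$.

\section{Algorithm}

Call an arc $e=(x,y)$ with $x\neq r$ \emph{short} if $c(e)\le120\lambda_x$, and
\emph{long} otherwise. For a long arc $e$, let $\rho_e$ be the unique scale with
\begin{equation}\label{eq:scale}
60\rho_e\le c(e)<120\rho_e,\qquad\text{and note that}\qquad\lambda_x<\rho_e .
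\end{equation}
The \emph{label} of $e$ is the pair $(\rho_e,B_e)$, where $B_e$ is the
$\rho_e$-block containing $t_x$. Labels do not depend on any state.

A set $F$ of long arcs is \emph{sparse} if its arcs have distinct labels and
$r\notin B_e$ for all $e\in F$. For such a set, the directed network $A(F)$
consists of:
\begin{enumerate}
\item[(a)] all short arcs;
\item[(b)] both arcs of every edge of $\T$;
\item[(c)] every arc $(x,y)\in F$, together with the arc $(t_x,x)$ if $x$ is a
nonterminal.
\end{enumerate}
The arc $(x,t_x)$ from a nonterminal to its anchor is short, so every vertex can
reach $r$ in $A(F)$.

A pair $(F,S)$ is \emph{feasible} if $F$ is sparse and every path of $S$ is a
directed path in $A(F)$. The algorithm starts with $F=\emptyset$ and all agents
routed in $\T$. As long as some feasible pair has smaller potential than the
current one, it moves to any such pair. We make no claim about its running time.

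\section{Analysis}

We show that the algorithm stops at an equilibrium, and then bound the cost of
that equilibrium.

\subsection{Termination}

There are finitely many feasible pairs, so the algorithm stops at a feasible pair
$(F,S)$ of minimum potential. This is all we use about it. From now on, $P_u$ is
the path of $u$ in $S$, $n_e=n_e(S)$, and $A=A(F)$.

A \emph{price function} $\pi$ gives each unused edge the price $\pi(e)=c(e)$, and
each used edge one of the two prices $c(e)/n_e$ and $c(e)/(n_e+1)$, chosen
independently for each edge. Thus $0<\pi(e)\le c(e)$. Since the increments
$H_j-H_{j-1}=1/j$ are decreasing,
\begin{equation}\label{eq:tangent}
c(e)\,(H_k-H_{n_e})\le\pi(e)\,(k-n_e)\qquad\text{for every integer }k\ge0 .
\end{equation}
Let $\pi$ be any price function, and let $p(x)$ be the least price of a directed
path from $x$ to $r$ in $A$.

The first lemma extracts what we need from minimality. When a group of agents
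moves, we may pay for a set $Y$ of edges once for the whole group, and pay for the
other edges at their prices. For a walk $W$, we write $W\setminus Y$ for the set
of its edges outside $Y$.

\begin{lemma}\label{lem:reroute}
Let $F'$ be sparse, and let $M$ be a set of $m$ agents such that $P_u$ lies in
$A(F')$ for all $u\notin M$. For each $u\in M$, let $W_u$ be a directed walk from
$u$ to $r$ in $A(F')$. Then for every $Y\subseteq E$,
\[
\sum_{u\in M}\bigl(\pi(P_u)-\pi(W_u\setminus Y)\bigr)\le H_m\,c(Y).
\]
\end{lemma}
\begin{proof}
Move each $u\in M$ to a directed path contained in $W_u$. This gives a feasible
pair $(F',S')$. Let $k_e$ count the agents $u\notin M$ with $e\in P_u$ and the
agents $u\in M$ with $e\in W_u\setminus Y$. Then $n_e(S')\le k_e$ for $e\notin Y$,
and $n_e(S')\le k_e+m$ for $e\in Y$. Using minimality, the inequality
$H_{k+m}\le H_k+H_m$, and \eqref{eq:tangent}, we get
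\[
0\le\Phi(S')-\Phi(S)\le H_mc(Y)+\sum_e c(e)(H_{k_e}-H_{n_e})
\le H_mc(Y)+\sum_e\pi(e)(k_e-n_e).
\]
The last sum equals $\sum_{u\in M}\bigl(\pi(W_u\setminus Y)-\pi(P_u)\bigr)$.
\end{proof}

\begin{lemma}\label{lem:shortest}
If $x$ lies on $P_u$, then the part of $P_u$ from $x$ to $r$ has price $p(x)$.
Moreover, every vertex is the tail of at most one arc used in $S$.
\end{lemma}
\begin{proof}
Lemma~\ref{lem:reroute} with $F'=F$, $M=\{u\}$, and $Y=\emptyset$ shows that $P_u$
is a least-price path in $A$. Hence so is each of its suffixes. Now suppose that
two agents follow different paths from $x$ to $r$. These two paths have equal
prices under every price function. But some edge lies on exactly one of them, and
switching that edge to its other price destroys the equality.
\end{proof}

Next we show that $S$ is homogeneous: $p$ varies little on an interval of small
width.

\begin{lemma}\label{lem:homog}
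If $u$ and $v$ lie in an interval $I$, then $p(u)-p(v)\le6\|I\|$.
\end{lemma}
\begin{proof}
Assume $u\ne v$, and let $u=z_0,z_1,\dots,z_k=v$ be the consecutive terminals from
$u$ to $v$, in increasing or decreasing order of index. For $1\le j\le k$, let
$a_j$ be the average of $p(z_0),\dots,p(z_{j-1})$, and let $\delta_j=a_j-p(z_j)$.

Send the $j$ agents $z_0,\dots,z_{j-1}$ through $Y=\T[\{z_0,\dots,z_j\}]$ to $z_j$,
and then along $P_{z_j}$. Lemma~\ref{lem:reroute} with $F'=F$, together with
Lemma~\ref{lem:shortest} and \eqref{eq:cs}, gives $j\delta_j\le H_j\sqrt j\,\|I\|$.
Since $a_1=p(u)$ and $a_j-a_{j+1}=\delta_j/(j+1)$ for $j<k$,
\[
p(u)-p(v)=\sum_{j=1}^{k-1}\frac{\delta_j}{j+1}+\delta_k
\le\|I\|\Biggl(\sum_{j=1}^{k-1}\frac{H_j}{(j+1)\sqrt j}+\frac{H_k}{\sqrt k}\Biggr).
\]
We have $\frac1{(j+1)\sqrt j}\le\frac2{\sqrt j}-\frac2{\sqrt{j+1}}$. Summing by
parts, the expression in parentheses is therefore at most
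\[
\sum_{j=1}^{k-1}H_j\Bigl(\frac2{\sqrt j}-\frac2{\sqrt{j+1}}\Bigr)+\frac{2H_k}{\sqrt k}
=2\sum_{j=1}^k j^{-3/2}\le6.\qedhere
\]
\end{proof}

The main step is to show that no arc of $G$ is a shortcut for $A$. If one were, we
could exchange it for the arc of $F$ with the same label, absorb the nearby agents
into it, and lower the potential.

\begin{theorem}\label{thm:absorb}
Every arc $e=(x,y)$ of $G$ satisfies $p(x)\le\pi(e)+p(y)$.
\end{theorem}
\begin{proof}
Suppose that $p(x)>\pi(e)+p(y)$. Then $x\ne r$ and $e\notin A$, so $e$ is long and
no agent uses it. No agent uses $(y,x)$ either, as Lemma~\ref{lem:shortest} would
then give $p(y)>p(x)$. Hence $\pi(e)=c(e)$.

Let $(\rho,B)$ be the label of $e$, let $t_x=u_i$, and put $I=B\cup\{u_{i-1}\}$.
This is an interval with at least two terminals. Since $\|B\|<\rho$ and
$d_i\le\lambda_x<\rho$, we have $\|I\|\le\sqrt2\,\rho$. If $F$ contains an arc $f$
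with label $(\rho,B)$, let $x'$ be its tail, and put
\[
X=I\cup\{x'\},\qquad F'=(F\setminus\{f\})\cup\{e\}.
\]
Note that $t_{x'}\in B$ and $\lambda_{x'}<\rho$. If there is no such arc, put $X=I$
and $F'=F\cup\{e\}$, and ignore all mentions of $f$ and $x'$ below. A step between
a vertex and its anchor is understood to be empty when the vertex is a terminal.

\emph{Prices on $X$.} The network $A$ contains the steps $(x,t_x)$ and
$(t_{x'},x')$, and each costs less than $\rho$. So $p(t_x)\ge p(x)-\rho$ and
$p(x')\ge p(t_{x'})-\rho$. By Lemma~\ref{lem:homog}, $p$ varies by at most
$6\sqrt2\,\rho<9\rho$ on $I$. Therefore $p(z)\ge p(x)-11\rho$ for all $z\in X$,
which gives
\begin{equation}\label{eq:drop}
p(z)-p(y)>c(e)-11\rho>0\qquad\text{for all }z\in X .
\end{equation}
Let $R$ be a least-price path from $y$ to $r$ in $A$. Every vertex $z$ of $R$ has
$p(z)\le p(y)$, so $R$ avoids $X$. In particular $r\notin B$, and so $F'$ is
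sparse.

\emph{The new routes.} Let $M$ be the set of agents whose paths meet $X$. It
contains $I$, so $m=|M|\ge|I|\ge2$. For $u\in M$, let $z_u$ be the first vertex of
$P_u$ in $X$. The walk $W_u$ follows $P_u$ to $z_u$, steps to $t_{x'}$ if
$z_u=x'$, goes through $\T[I]$ to $t_x$, steps to $x$, and then follows $e$ and
$R$.

The only arcs of $A$ that can be missing from $A(F')$ are $f$ and $(t_{x'},x')$,
and their tails are in $X$. Hence $A(F')$ contains the paths of the agents outside
$M$, the part of each $P_u$ up to $z_u$, and $R$. The remaining arcs of $W_u$
belong to $A(F')$ by (a), (b), and (c). So Lemma~\ref{lem:reroute} applies.

\emph{The saving.} Let $Y$ consist of $\T[I]$ and the edges of $e$, $(x',t_{x'})$,
and $(t_x,x)$. By \eqref{eq:cs},
\[
c(Y)\le c(e)+2\rho+\sqrt{2m}\,\rho .
\]
Outside $Y$, the walk $W_u$ uses only $R$ and the part of $P_u$ up to $z_u$. Thus
$\pi(P_u)-\pi(W_u\setminus Y)\ge p(z_u)-p(y)$ by Lemma~\ref{lem:shortest}. We have
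$H_m\le(m+1)/2\le3m/4$ because $m\ge2$, and $H_m\le\sqrt{2m}$ by the
Cauchy--Schwarz inequality. Now \eqref{eq:drop} and Lemma~\ref{lem:reroute} give
\[
m\bigl(c(e)-11\rho\bigr)<H_m\,c(Y)\le\frac{3m}{4}\bigl(c(e)+2\rho\bigr)+2m\rho .
\]
This says that $c(e)<58\rho$, contradicting \eqref{eq:scale}.
\end{proof}

\begin{lemma}\label{lem:nash}
The state $S$ is a Nash equilibrium of the game on $G$.
\end{lemma}
\begin{proof}
Fix an agent $u$. Choose $\pi(e)=c(e)/n_e$ on the edges of $P_u$, and
$\pi(e)=c(e)/(n_e+1)$ on all other edges. For any path $Q$ from $u$ to $r$ in $G$,
the price $\pi(Q)$ is exactly what $u$ would pay if it alone switched to $Q$.
Summing Theorem~\ref{thm:absorb} along $Q$ gives $\pi(Q)\ge p(u)$, and
$p(u)=\pi(P_u)$ by Lemma~\ref{lem:shortest}.
\end{proof}

\subsection{Cost Analysis}

It remains to show that $c(S)=O(c(\T))$. Let $C$ be the total cost of the arcs of
types (b) and (c) in $A$. We first account for the short arcs, using the
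assumption that $G$ is quasi-bipartite.

\begin{lemma}\label{lem:short}
$c(S)\le121\bigl(C+242\,c(\T)\bigr)$.
\end{lemma}
\begin{proof}
Among the arcs used in $S$, let $E_2$ be the short arcs with nonterminal tails,
and let $E_1$ be all the others. By Lemma~\ref{lem:shortest}, at most one used arc
leaves each vertex. A short arc leaving $u_i$ costs at most $120d_i$, so
\eqref{eq:tour} gives $c(E_1)\le C+240\,c(\T)$.

Now take an arc of $E_2$, with tail $x$. Since $G$ is quasi-bipartite, an agent
using this arc enters $x$ from a terminal $u_i\neq r$. Then $(u_i,x)\in E_1$, and
the arc leaving $x$ costs at most $120\lambda_x\le120\bigl(c(u_i,x)+d_i\bigr)$.
Different arcs of $E_2$ give different indices $i$, again by
Lemma~\ref{lem:shortest}. Hence $c(E_2)\le120\bigl(c(E_1)+2c(\T)\bigr)$, and the
lemma follows from $c(S)\le c(E_1)+c(E_2)$.
\end{proof}

Sparsity pays for the remaining arcs.

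\begin{lemma}\label{lem:long}
$C\le970\,c(\T)$.
\end{lemma}
\begin{proof}
The arcs of type (b) cost $2c(\T)$ in total. By \eqref{eq:scale}, each $e\in F$
contributes arcs of type (c) of total cost at most $121\rho_e$. Since $F$ is
sparse, Fact~\ref{fct:blocks} shows that it has at most $w_\rho(n)$ arcs of scale
$\rho$. With $\rho$ ranging over all scales, we obtain
\[
\sum_{e\in F}\rho_e\le\sum_\rho\rho\,w_\rho(n)
=\sum_{i=1}^n\Biggl(\sum_{\rho\le d_i}\rho+\sum_{\rho>d_i}\frac{d_i^2}{\rho}\Biggr)
\le\sum_{i=1}^n(2d_i+2d_i)\le8\,c(\T).
\]
Thus $C\le(2+121\cdot8)\,c(\T)=970\,c(\T)$.
\end{proof}

By Lemmas~\ref{lem:nash}, \ref{lem:short}, and~\ref{lem:long}, the state $S$ is a
Nash equilibrium of cost at most $121\cdot1212\,c(\T)\le150{,}000\,c(\T)$. This
proves Theorem~\ref{thm:main}.

\end{document}
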